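\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{The Balance Equation in the Memoryless Best-Choice Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the memoryless best-choice problem for a planar Poisson process, the observer accepts the
first atom below a nondecreasing curve and wins if this atom is the lowest. Gnedin and Carreira
found that an optimal curve satisfies a balance equation, which makes the mean stopping time
equal to the probability of winning. We give a short proof, with no smoothness or integrability
assumptions on the curve. The point is that adding a small multiple of the balance defect to
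a nondecreasing curve keeps it nondecreasing, and raises the probability of winning unless the
defect vanishes. We also give direct proofs of the existence of an optimal curve, of the sum
rule, and of the optimality of monotone thresholds in discrete time.
\end{abstract}

\section{Introduction}

In the full-information best-choice problem of Gilbert and Mosteller \cite{GM}, an observer
inspects independent scores from a known distribution and tries to stop at the best one. The
optimal rule compares each score with a threshold and with the current record. Enns \cite{Enns}
studied the variant where only the comparison with a threshold is available. Gnedin and Carreira
\cite{GC} showed that an observer who sees the scores exactly but cannot remember them faces the
same problem, and they analysed its limit form, in which the scores are atoms of a planar Poisson
process (PPP). A strategy is then a nondecreasing curve, and the first atom under the curve is
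accepted.

The central result of \cite{GC}, Theorem 3 there, is the balance at the boundary equation: for
an arrival on an optimal curve, stopping and continuing are equally good. It implies the key
identity, which equates the mean stopping time with the probability of winning. The equation
also appears in Carreira \cite[Section 8.1]{Car}, where it is obtained by a formal first
variation and is expressly not offered as a theorem.

The obstacle to the formal argument is monotonicity. A perturbation of a nondecreasing curve
need not be nondecreasing, so the first variation need not vanish at a constrained maximum. The
proof in \cite{GC} shifts a tail of the curve vertically, evaluates the effect by a coupling
with four cases, and differentiates the resulting integral identity with the help of convex
duality. As a downward shift of a tail can destroy monotonicity, this route also needs the
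optimality of monotone curves within a wider class, which is carried over from discrete time.

Our observation is that the obstacle disappears for one particular perturbation, the balance
defect itself. This direction is admissible at every curve, and the derivative of the objective
along it is the integral of the squared defect. Hence the defect of an optimal curve is zero.
No rearrangement, discrete approximation or prior knowledge of the regularity of the curve is
required.

We take the integral form of the objective and the expression for its variation from
\cite{Car}, and the use of a vertical shift for the key identity from \cite{GC}; all three are
proved below. The general idea of showing that the gradient respects an order constraint is
familiar in nonlinear analysis, see Hofer \cite{Hofer} and, for the cone of nonnegative
nondecreasing functions, Bonheure, Noris and Weth \cite{BNW}. No result of these papers is used.

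Section 2 sets up the problem, and Section 3 contains the whole proof of the balance equation
and the key identity. The last two sections are supplements. In Section 4 we show that an
optimal curve exists and derive the sum rule of \cite{GC}. Section 5 treats the threshold
theorem in discrete time.

\section{The PPP framework}

Let $\Pi$ be a unit rate PPP in $[0,1]\times[0,\infty)$, whose atom $(t,x)$ represents a score
$x$ arriving at time $t$. The lowest atom $(T,M)$ has density $e^{-x}$, and given
$(T,M)=(t,x)$ the other atoms form a unit rate PPP above level $x$.

A {\it threshold curve} is a nondecreasing right-continuous function $f:[0,1)\to[0,\infty)$.
Its stopping rule $\tau$ is the time of the first atom in the subgraph $\{x\le f(t)\}$, with
$\tau=1$ if there is none. Thus
$$
\me\tau=\int_0^1e^{-F(t)}\dd t,\qquad\text{where}\quad F(t):=\int_0^tf(s)\dd s .
$$
The objective is $J(f):=\prob[\tau=T]$. We write $v$ for its supremum over threshold curves, and
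call a curve $f^*$, and its rule $\tau^*$, {\it optimal} if $J(f^*)=v$.

Given $(T,M)=(t,x)$, the rule wins precisely when $x\le f(t)$ and the region
$\{(s,y):s<t,\ x<y\le f(s)\}$ contains no atom. Therefore
\begin{equation}\label{J}
J(f)=\int_0^1\!\int_0^{f(t)}W(t,x)\dd x\dd t,
\end{equation}
where the {\it winning rate} $W=W_f$ is defined for all $t\in[0,1)$ and $x\ge0$ by
\begin{equation}\label{W}
W(t,x):=\exp\Big(-x-\int_0^t(f(s)-x)_+\dd s\Big).
\end{equation}
Note that $0<W(t,x)\le e^{-x}$, and that $W(t,f(t))=e^{-f(t)}$ by monotonicity. The probability
of winning after time $t$ with a score below $f(t)$, and the {\it balance defect}, are
$$
J(f;t):=\int_t^1\!\int_0^{f(t)}W(u,x)\dd x\dd u,
\qquad
\Delta(t):=e^{-f(t)}-J(f;t).
$$

These are the quantities of \cite{GC}. Indeed, let $g(x)$ be the length of $\{s:f(s)\le x\}$,
and let $G(x):=\int_0^xg(y)\dd y=\int_0^1(x-f(s))_+\dd s$. The identity $z_+=z+(-z)_+$ turns
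(\ref{W}) into the form used there,
\begin{equation}\label{WG}
W(t,x)=\exp\big(-F(t)-G(x)-x(1-t)\big),\qquad x\le f(t).
\end{equation}

\section{Balance at the boundary}

We first check that $\Delta$ is the gradient of $J$.

\begin{lemma}\label{var}
Let $|h|\le1$, and suppose that $f$ and $f+\varepsilon h$ are threshold curves for all small
$\varepsilon>0$. Then, as $\varepsilon\downarrow0$,
$$
J(f+\varepsilon h)=J(f)+\varepsilon\int_0^1h(t)\Delta(t)\dd t+o(\varepsilon).
$$
\end{lemma}

\begin{proof}
Put $W_\varepsilon:=W_{f+\varepsilon h}$. By (\ref{W}) we have
$|W_\varepsilon-W|\le\varepsilon e^{-x}$, and by (\ref{J})
$$
\frac{J(f+\varepsilon h)-J(f)}{\varepsilon}
=\int_0^1\frac1\varepsilon\int_{f(u)}^{f(u)+\varepsilon h(u)}W_\varepsilon\dd x\dd u
+\int_0^1\!\int_0^{f(u)}\frac{W_\varepsilon-W}{\varepsilon}\dd x\dd u .
$$
In the first term, the integrand in $u$ is bounded by $1$ and tends to $h(u)e^{-f(u)}$. In the
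second, the integrand is bounded by $e^{-x}$ and tends to
$$
-W(u,x)\int_0^uh(t)\,{\bf 1}(x<f(t))\dd t,
$$
unless $x$ is one of the countably many levels at which $f$ has a flat piece. By dominated
convergence and Fubini's theorem, the two terms tend to $\int_0^1h(t)e^{-f(t)}\dd t$ and
$-\int_0^1h(t)J(f;t)\dd t$, where we used $f(t)\le f(u)$ for $t\le u$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{GC}}]\label{main}
Every optimal threshold curve $f=f^*$ satisfies the balance equation
\begin{equation}\label{bal}
e^{-f(t)}=J(f;t)\qquad\text{for all }t\in[0,1).
\end{equation}
For any threshold curve, {\rm(\ref{bal})} implies the key identity $\me\tau=J(f)$. In
particular, $\me\tau^*=v$.
\end{theorem}

\begin{proof}
Write $\Delta(t)=\Phi(t,f(t))$, where
\begin{equation}\label{Phi}
\Phi(t,x):=e^{-x}-\int_t^1\!\int_0^xW(u,y)\dd y\dd u .
\end{equation}
Since $0<W(u,y)\le e^{-y}$, the function $\Phi$ is continuous, nondecreasing in $t$, and
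satisfies $|\Phi|\le1$ and $\partial_x\Phi\ge-2$. So for $0<\varepsilon\le1/2$ the continuous
function
$$
(t,x)\mapsto x+\varepsilon\Phi(t,x)
$$
is nondecreasing in both variables. It is also positive, being equal to $\varepsilon$ at $x=0$.
Substituting $x=f(t)$, we see that {\it $f+\varepsilon\Delta$ is again a threshold curve}.
Lemma \ref{var} with $h=\Delta$ gives
$$
J(f+\varepsilon\Delta)=J(f)+\varepsilon\int_0^1\Delta(t)^2\dd t+o(\varepsilon).
$$
If $f$ is optimal, this forces $\Delta=0$ almost everywhere, and then everywhere by
right-continuity. This is (\ref{bal}).

For the key identity take $h=1$. By (\ref{W}),
$W_{f+\varepsilon}(t,x+\varepsilon)=e^{-\varepsilon}W(t,x)$ for $x\ge0$, while
$W_{f+\varepsilon}(t,x)=e^{-F(t)}+O(\varepsilon)$ uniformly for $0\le x\le\varepsilon$. Hence
$$
J(f+\varepsilon)=e^{-\varepsilon}J(f)+\varepsilon\,\me\tau+O(\varepsilon^2).
$$
Comparison with Lemma \ref{var} yields $\me\tau-J(f)=\int_0^1\Delta(t)\dd t$, which is zero
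under (\ref{bal}).
\end{proof}

\section{The optimal curve}

\subsection{Existence}

Theorem \ref{main} is not vacuous, as compactness and the self-similarity of the PPP show.

\begin{prop}
An optimal threshold curve exists.
\end{prop}

\begin{proof}
Take curves $f_n$ with $J(f_n)\to v$. By Helly's selection theorem we may assume that they
converge, off a countable set, to a nondecreasing right-continuous $f:[0,1)\to[0,\infty]$. Let
$a$ be the length of the interval $\{f<\infty\}$. Then $W_{f_n}(t,x)$ tends to $W_f(t,x)$ for
$t<a$ by bounded convergence, and to $0$ for $t>a$ by Fatou's lemma. As $W_{f_n}\le e^{-x}$,
$$
v=\int_0^a\!\int_0^{f(t)}W_f(t,x)\dd x\dd t,
$$
and $a>0$ because $v>0$. Now $\tilde f(t):=af(at)$ is a threshold curve, and
$W_{\tilde f}(t/a,ax)=e^{(1-a)x}W_f(t,x)$ for $t<a$. The map $(t,x)\mapsto(t/a,ax)$ preserves
area, so $J(\tilde f)\ge v$.
\end{proof}

\subsection{The sum rule}

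Let $w(t):=\int_0^{f(t)}W(t,x)\dd x$ be the winning rate at time $t$. The next identity is
obtained in \cite{GC} by extending the time range of the process. We replace the extension by an
integration by parts along the vector field $(t-1,-x)$, which generates the same rescaling.

\begin{theorem}[{\cite[Theorem 5]{GC}}]
A threshold curve satisfying {\rm(\ref{bal})}, in particular an optimal one, is continuous,
strictly increasing and unbounded, and
$$
\int_0^1f(t)w(t)\dd t=1 .
$$
\end{theorem}

\begin{proof}
We have $\Phi(t,f(t))=0$, hence $f>0$. The function (\ref{Phi}) is strictly decreasing in $x$,
which excludes jumps of $f$, and strictly increasing in $t$ for $x>0$, which excludes flat
pieces. Also $e^{-f(t)}=J(f;t)\le1-t$, so $f$ is unbounded. Thus $g$ vanishes on $[0,f(0)]$ and
is the inverse of $f$ on $[f(0),\infty)$.

In the subgraph, (\ref{WG}) gives $\partial_tW=-(f(t)-x)W$ and $\partial_xW=-(1-t+g(x))W$,
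whence
$$
f(t)W=\partial_t\big((t-1)W\big)-\partial_x(xW)+\big(tf(t)-xg(x)\big)W .
$$
Integrate over the subgraph. The first and third terms on the right are nonnegative and the
second is bounded in modulus by $(1+x)e^{-x}$, so the order of integration is immaterial. Since
$W(g(x),x)=e^{-x}$ and $W(t,f(t))=e^{-f(t)}$, the first two terms contribute
$$
\int_0^\infty(1-g(x))e^{-x}\dd x-\int_0^1f(t)e^{-f(t)}\dd t .
$$
In the third term write $tf(t)-xg(x)=\int_{g(x)}^t{\rm d}(sf(s))$. By (\ref{bal}) it contributes
\begin{align*}
\int_0^1J(f;s)\dd(sf(s))&=\int_0^1e^{-f(s)}\dd(sf(s))\\
&=\int_0^1f(s)e^{-f(s)}\dd s+\int_0^\infty g(x)e^{-x}\dd x .
\end{align*}
The contributions add up to $\int_0^\infty e^{-x}\dd x=1$.
\end{proof}

\section{Thresholds in discrete time}

Conditioning on the lowest score also shortens the proof of the threshold theorem, which is
argued in \cite{GC} by couplings and stochastic comparison of ranks. Let $X_1,\ldots,X_n$,
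$n\ge2$, be independent and uniform on $[0,1]$, with minimum $M_n$. A stopping rule $\tau\le n$
is {\it memoryless} if each event $\{\tau=k\}$ is determined by $X_k$ and the event
$\{\tau\ge k\}$. This means that $\tau=\min\{k:X_k\in D_k\}$ for some Borel sets
$D_k\subset[0,1]$ with $D_n=[0,1]$.

\begin{theorem}[{\cite[Theorem 1]{GC}}]
The maximum of $\prob[X_\tau=M_n]$ over memoryless rules is attained with $D_k=[0,d_k]$, for
some $0<d_1\le\cdots\le d_{n-1}<d_n=1$.
\end{theorem}

\begin{proof}
Let $d_k=|D_k|$ be the Lebesgue measure of $D_k$. Conditioning on the index and the value of
the minimum,
\begin{align*}
\prob[X_\tau=M_n]&=\sum_{k=1}^n\int_{D_k}(1-x)^{n-k}\prod_{j<k}\big|(x,1]\setminus D_j\big|\dd x\\
&\le\sum_{k=1}^n\int_0^{d_k}(1-x)^{n-k}\prod_{j<k}(1-x\vee d_j)\dd x=:V(d),
\end{align*}
because $|(x,1]\setminus D_j|\le1-x\vee d_j$ and the new integrands are nonincreasing. Equality
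holds when $D_k=[0,d_k]$ for all $k$. The continuous function $V$ attains its maximum on
$[0,1]^{n-1}\times\{1\}$; let $d$ be a maximiser.

For $k<n$ put $P_k(x):=(1-x)^{n-k-1}\prod_{j<k}(1-x\vee d_j)$. If $d_k>d_{k+1}$, exchanging
these two thresholds affects only the terms $k$ and $k+1$, and changes $V$ by
$$
(d_k-d_{k+1})\int_0^{d_{k+1}}P_k(x)\dd x\ge0 .
$$
So we may take $d$ nondecreasing. If $d_1=0$, raising $d_1$ to $\varepsilon$ increases $V$ by
$\varepsilon+O(\varepsilon^2)$, which is impossible. Finally, suppose that the first index $k$
with $d_k=1$ is less than $n$. Then all terms after the $k$th vanish, and $P_k>0$ on $[0,1)$.
Lowering $d_k$ to $1-\varepsilon$ costs at most $\varepsilon^2/2$ in the $k$th term and gains at
least $\varepsilon\int_0^{1-\varepsilon}P_k(x)\dd x$ in the next, again contradicting
maximality for small $\varepsilon$.
\end{proof}

\end{document}
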